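\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\nn}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\UE}{\mathfrak U}
\newcommand{\UU}{\mathcal U}
\newcommand{\st}{\mathrm{st}}
\newcommand{\nst}{\mathrm{nst}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Unitarizable supermodules over $\mathfrak{sl}(m\vert n)$]
{A Short Proof of the Classification of Unitarizable Supermodules
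over $\mathfrak{sl}(m\vert n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the classification of unitarizable highest
weight supermodules over $\mathfrak{sl}(m\vert n)$. Tensor products reduce the
problem to one family of induced modules, whose contravariant form is
diagonalized by Pieri's rule. The signs of its eigenvalues give necessity and
sufficiency at once, for compact and noncompact real forms and in every degree
of atypicality.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $\g=\ssl(m\vert n)$ and $m=p+q$. The unitarity problem for the real form
$\su(p,q\vert n)$ is to decide for which $\Lambda$ the contravariant form on the
simple highest weight supermodule $L(\Lambda)$ is positive definite. The answer
is known. Our aim is to derive it, in the full form stated by Schmidt
\cite[Sections 4.1 and 5.1]{Sch}, from the PBW theorem and the
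finite-dimensional representation theory of $\gl(q)$.

We place the $n$ odd coordinates between the two even blocks and write
\begin{equation}\label{eq:coordinates}
\Lambda=(\lambda^1,\dots,\lambda^p;\ \mu^1,\dots,\mu^n;\
\lambda^{p+1},\dots,\lambda^m).
\end{equation}
The proof has two steps. The first concerns weights $(0;0;\xi)$ supported on the
last block. The corresponding induced module is a Fock space tensored with a
simple $\gl(q)$-module. On its $\gl(q)$-isotypic component of highest weight
$\eta$, the contravariant form is the positive definite Fock form multiplied by
\begin{equation}\label{eq:c}
c(\eta)=\prod_{r=1}^{q}\ \prod_{i=1}^{\eta_r-\xi_r}(\xi_r-r+i).
\end{equation}
One reads off from this product exactly which $\xi$ give unitarizable
supermodules.

The second step shows that this special case decides the general one. By a
symmetry, it also settles weights supported on the first block. Restriction to
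$\gl(p\vert1)$ and $\gl(1\vert q)$ then gives two necessary conditions on an
arbitrary $\Lambda$. Conversely, suppose that they hold and that $\mu$ is
dominant. Then $\Lambda$ is the sum of a unitarizable weight supported on the
first block, one supported on the last block, and several highest weights from
the oscillator module. A tensor product proves that $L(\Lambda)$ is
unitarizable.

\subsection{Comparison to the literature}
The finite-dimensional classification is due to Gould--Zhang \cite{GZ}, and the
noncompact classification for integral weights to Furutsu--Nishiyama \cite{FN}.
Jakobsen \cite{Jak} treated general weights. G\"unaydin--Volin \cite{GV} found
omissions in his list and obtained the complete one.

We know of three proofs of the complete result. G\"unaydin--Volin obtain
necessity by comparing different Borel subalgebras. For sufficiency they realize
each module inside a positive subspace of an indefinite Fock space containing
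nonintegral powers of determinants. Schmidt \cite{Sch} proves a unitarity
criterion in terms of the Dirac operator. To apply it, he controls the even
composition factors of $L(\Lambda)$ at weights of arbitrary atypicality.
Gould--Pulemotov--Rasmussen--Zhang \cite{GPRZ} build on the finite-dimensional
classification and combine a criterion involving a quadratic invariant with
super Howe duality. The proof below needs no deformed Fock spaces, Dirac
operators, composition factors or Howe duality. It assumes neither the
finite-dimensional classification nor the classification for $\su(p,q)$, and it
works with one Borel subalgebra throughout.

Its ingredients have the following precedents. For the group $SU(p,q)$, the norm
formula \eqref{eq:c} was obtained analytically by Nakahama
\cite[Theorem 1.2]{Nak}, extending the scalar case of Faraut--Kor\'anyi
\cite{FK}. It appears there in reciprocal form, as a norm on holomorphic
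functions. We derive the super version by writing the raising operators as
commutators with a Casimir element. This device is the $K$-matrix method of
vector coherent state theory \cite{Row,Row2}, which Le Blanc--Rowe \cite{LR}
applied to $\gl(m\vert n)$. The oscillator module goes back to Bars--G\"unaydin
\cite{BG}. Producing unitarizable modules from tensor products is classical, and
the closest precedent for our decomposition of $\Lambda$ is the tensor product of
deformed Fock spaces in \cite{GV}. What we add is the observation that one norm
formula, with a short algebraic proof, yields both directions of the whole
classification.

\subsection{Organization}
Section~\ref{sec:prelim} fixes conventions and records four elementary
properties of unitarizable weights. Section~\ref{sec:criterion} proves the norm
formula and deduces the classification in coordinates
(Theorem~\ref{thm:criterion}). Sections~\ref{sec:fd} and~\ref{sec:ifd} translate
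this theorem into the statements of \cite{Sch}, including the version for the
standard positive system.

\subsection{Notation}
We write $\ZZ_+=\{0,1,2,\dots\}$. Brackets are supercommutators, $|\cdot|$
denotes parity, and $\Pi$ is parity reversal. The standard basis of $\RR^d$ is
$e_1,\dots,e_d$. A tuple $\xi\in\RR^d$ is \emph{dominant} if
$\xi_r-\xi_{r+1}\in\ZZ_+$ for all $r<d$. It is \emph{admissible} if it is
dominant and
\begin{equation}\label{eq:admissible}
\xi_d>d-1\qquad\text{or}\qquad
\xi_r=\xi_d=r-1\ \text{ for some }r\in\{1,\dots,d\}.
\end{equation}
The empty tuple is admissible by convention.

For homogeneous variables $x_\alpha$, let $\CC[x]$ be the free supercommutative
algebra and $\partial_\alpha$ the left derivatives. The \emph{Fock form} on
$\CC[x]$ is the inner product in which the ordered monomials
$\prod x_\alpha^{k_\alpha}$ are orthogonal with squared norms $\prod k_\alpha!$.
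The adjoint of $x_\alpha$ is $x_\alpha^\dagger=\partial_\alpha$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structure theory}
Let $m,n\geq1$ and $m=p+q$ with $p,q\geq0$. We index the matrix units $E_{st}$ of
$\gl(m\vert n)$ by the three blocks
\[
P=\{1,\dots,p\},\qquad N=\{\dot1,\dots,\dot n\},\qquad Q=\{p+1,\dots,m\},
\]
ordered so that $P<N<Q$. The indices in $N$ are odd and the others are even, so
\begin{equation}\label{eq:bracket}
[E_{st},E_{uv}]=\delta_{tu}E_{sv}-(-1)^{(|s|+|t|)(|u|+|v|)}\delta_{vs}E_{ut}.
\end{equation}
Put $\sigma_s=-1$ for $s\in P$ and $\sigma_s=1$ otherwise. Define a
conjugate-linear anti-involution by
\[
\omega(E_{st})=\sigma_s\sigma_tE_{ts}.
\]
In the notation of \cite{Sch}, this is $\omega_{(-,+)}$ if $pq\neq0$, it is
$\omega_-$ if $q=0$, and it is $\omega_+$ if $p=0$. We write
$\gl(p\vert n\vert q)$ for $\gl(m\vert n)$ together with this order and this
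$\omega$. The subalgebras $\nn^+$ and $\nn^-$ are spanned by the $E_{st}$ with
$s<t$ and $s>t$, respectively.

A weight $\Lambda=\sum\lambda^i\epsilon_i+\sum\mu^a\delta_a$ of the diagonal
matrices is written as in \eqref{eq:coordinates}. It is \emph{real} if its
coordinates are real. The supertrace is the weight $\chi=(1^p;(-1)^n;1^q)$, where
exponents denote repetition. Its kernel is the Cartan subalgebra $\hh$ of $\g$.

The order $P<N<Q$ defines the \emph{nonstandard} positive system, and the order
$P<Q<N$ the \emph{standard} one. Unless stated otherwise we use the former. We
use the form with $(\epsilon_i,\epsilon_j)=\delta_{ij}$,
$(\delta_a,\delta_b)=-\delta_{ab}$ and $(\epsilon_i,\delta_a)=0$. The Weyl vector
of either system satisfies $2(\rho,\alpha)=(\alpha,\alpha)$ for its simple roots
$\alpha$. Hence
\begin{align}
(\Lambda+\rho_\nst,\epsilon_i-\delta_1)&=\lambda^i+\mu^1+p-i &&(i\in P),
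\label{eq:rhoP}\\
(\Lambda+\rho_\nst,-\epsilon_j+\delta_n)&=-\lambda^j-\mu^n+j-p-1 &&(j\in Q),
\label{eq:rhoQ}\\
(\Lambda+\rho_\st,\epsilon_i-\delta_a)&=\lambda^i+\mu^a+m+1-i-a
&&(i\leq m,\ a\leq n).\label{eq:rhost}
\end{align}

\subsection{Highest weight supermodules}
A Hermitian form on a supermodule is \emph{contravariant} if
$\langle Xu,w\rangle=\langle u,\omega(X)w\rangle$ for all $X,u,w$. The
supermodule is \emph{unitarizable} if it has a positive definite contravariant
form for which its even and odd parts are orthogonal. This property is preserved
by $\Pi$.

We recall the Shapovalov form; compare \cite[Chapter 8]{Mus}. Let
$\operatorname{pr}$ be the PBW projection of $\UE=\UE(\gl(m\vert n))$ onto the
enveloping algebra of the diagonal matrices, with kernel $\nn^-\UE+\UE\nn^+$. Put
$S_\Lambda(X,Y)=\Lambda(\operatorname{pr}(\omega(X)Y))$ for $X,Y\in\UE(\nn^-)$.
Call a homogeneous weight vector \emph{singular} if $\nn^+$ kills it. For a
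singular vector $v$ of weight $\Lambda$, every contravariant form satisfies
\begin{equation}\label{eq:shapovalov}
\langle Xv,Yv\rangle=S_\Lambda(X,Y)\langle v,v\rangle .
\end{equation}
For real $\Lambda$, the form $S_\Lambda$ is a contravariant Hermitian form on the
Verma supermodule, and the quotient by its radical is the simple supermodule
$L(\Lambda)$. Weights of unitarizable supermodules are real, because
$\omega(E_{ss})=E_{ss}$. Thus $L(\Lambda)$ is unitarizable exactly when $\Lambda$
belongs to
\[
\UU=\UU(p\vert n\vert q)\coloneqq
\{\Lambda\text{ real}: S_\Lambda\text{ is positive semidefinite}\}.
\]
By \eqref{eq:shapovalov}, the weight of any nonzero singular vector in a
unitarizable supermodule lies in $\UU$.

Since $\nn^\pm\subset\g$, the form $S_\Lambda$ depends only on
$\Lambda\vert_\hh$. Therefore $\UU+\RR\chi=\UU$. Moreover, $L(\Lambda)$ stays
simple over $\g$, also when $m=n$. Indeed, a nonzero $\g$-submodule contains a
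nonzero vector killed by $\nn^+$, which must be a multiple of the highest weight
vector. As \eqref{eq:shapovalov} holds equally over $\g$, the unitarizable
highest weights of $\g$ are the restrictions to $\hh$ of the elements of $\UU$.
We may therefore work with $\gl(p\vert n\vert q)$.

\subsection{General theory of unitarizable supermodules}
Let $\Lambda^*$ be obtained from \eqref{eq:coordinates} by reversing the order of
all $m+n$ coordinates and changing their signs.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] If $\Lambda\in\UU$, then each of the three blocks of $\Lambda$ is
dominant.
\item[(b)] $\UU$ contains $0$ and is closed under addition.
\item[(c)] $\Lambda\in\UU(p\vert n\vert q)$ if and only if
$\Lambda^*\in\UU(q\vert n\vert p)$.
\item[(d)] $\phi_k\coloneqq((-1)^p;\,1^k,0^{n-k};\,0^q)$ lies in $\UU$ for
$1\leq k\leq n$.
\end{enumerate}
\end{lemma}

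\begin{proof}
(a) Let $s<t$ lie in one block, and put $d=\Lambda(E_{ss}-E_{tt})$. The
$\ssl(2)$ relations give
$S_\Lambda(E_{ts}^k,E_{ts}^k)=k!\,d(d-1)\cdots(d-k+1)$. These numbers are all
nonnegative only if $d\in\ZZ_+$.

(b) The trivial module is unitarizable. On $L(\Lambda)\otimes L(\Lambda')$, a
homogeneous $X$ acts by $X\otimes1+\Gamma^{|X|}\otimes X$, where $\Gamma$ is the
self-adjoint parity operator. So the product of the two inner products is
contravariant. The tensor product of the highest weight vectors is singular of
weight $\Lambda+\Lambda'$.

(c) Let $s\mapsto s'$ be the order-reversing bijection onto the indices of
$\gl(q\vert n\vert p)$. The negative supertranspose, followed by this relabeling,
is the isomorphism
\[
\tau(E_{st})=-(-1)^{|s||t|+|s|}E_{t's'}.
\]
It maps $\nn^+$ onto $\nn^+$ and $E_{ss}$ to $-E_{s's'}$. The signs of
$\gl(q\vert n\vert p)$ are $\sigma_{s'}=-(-1)^{|s|}\sigma_s$. Hence
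$\sigma_{s'}\sigma_{t'}=(-1)^{|s|+|t|}\sigma_s\sigma_t$, which says that
$\tau\omega=\omega\tau$.

(d) Take one variable $x_s$ of parity $|s|$ for each index $s$. Put
$(A_s,B_s)=(-\partial_s,x_s)$ for $s\in P$, and $(A_s,B_s)=(x_s,\partial_s)$
otherwise. Then
\[
[B_s,A_t]=\delta_{st},\qquad [A_s,A_t]=[B_s,B_t]=0,\qquad
A_s^\dagger=\sigma_sB_s .
\]
Hence $E_{st}\mapsto A_sB_t$ is a representation on $\CC[x]$ for which the Fock
form is contravariant. The vector $x_{\dot1}\cdots x_{\dot k}$ has weight
$\phi_k$. It is killed by $A_s$ for $s\leq\dot k$ and by $B_t$ for $t>\dot k$. If
$s<t$, then one of these two cases applies and $A_sB_t=\pm B_tA_s$. So the vector
is singular.
\end{proof}

For dominant $\eta\in\RR^q$, let $V_\eta$ be the finite-dimensional simple
$\gl(q)$-module of highest weight $\eta$. It is a polynomial representation
twisted by a real multiple of the trace, so it has an inner product with
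$E_{kl}^\dagger=E_{lk}$. We use \emph{Pieri's rule} \cite[Section 6.1]{FH}:
\begin{equation}\label{eq:pieri}
\textstyle\bigwedge^{d}\CC^q\otimes V_\eta\cong
\bigoplus V_{\eta+e_{r_1}+\dots+e_{r_d}},
\end{equation}
where the sum runs over all $r_1<\dots<r_d$ for which
$\eta+e_{r_1}+\dots+e_{r_d}$ is dominant.

\section{The unitarity criterion}\label{sec:criterion}

We begin with the weights $(0;0;\xi)$, where $q\geq1$ and $\xi\in\RR^q$ is
dominant. Up to the end of Proposition~\ref{prop:norm}, the letters $j,k,l$ range
over $Q$ and the letters $s,t,u$ over $P\cup N$. In this range
$\sigma_s=-(-1)^{|s|}$.

The $E_{kl}$ span $\gl(q)$. Let all $E_{st}$ and $E_{sj}$ act on $V_\xi$ by zero,
and let $M$ be the induced $\gl(p\vert n\vert q)$-supermodule. It is generated by
a singular vector of weight $(0;0;\xi)$. The elements $z_{js}\coloneqq E_{js}$
supercommute and have parity $|s|$, so the PBW theorem gives
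\[
M=\CC[z]\otimes V_\xi .
\]
Write $\partial_{js}$ for the derivative in $z_{js}$. The element $E_{kl}$ acts
on $M$ as $\sum_sz_{ks}\partial_{ls}\otimes1+1\otimes E_{kl}$. In particular,
\begin{equation}\label{eq:vector}
[E_{kl},z_{js}]=\delta_{lj}z_{ks},\qquad
[\partial_{js},E_{kl}]=\delta_{jk}\partial_{ls}.
\end{equation}
We use the following Casimir element of $\gl(q)$, which acts on $V_\eta$ by the
scalar $\gamma(\eta)$:
\[
C=\frac12\sum_{k,l}E_{kl}E_{lk}-\frac q2\sum_kE_{kk},\qquad
\gamma(\eta)=\frac12\sum_{r=1}^q\eta_r(\eta_r+1-2r).
\]

\begin{lemma}\label{lem:action}
As operators on $M$,
\[
E_{st}=\sigma_s(-1)^{|s||t|}\sum_kz_{kt}\partial_{ks},\qquad\quad
\omega(z_{js})=\sum_kE_{kj}\partial_{ks}=[\partial_{js},C].
\]
\end{lemma}

\begin{proof}
All these operators kill $1\otimes V_\xi$, so each is determined by its brackets
with the variables. Both sides of the first identity have bracket
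$\sigma_s(-1)^{|s||t|}\delta_{su}z_{lt}$ with $z_{lu}$. Next,
$\omega(z_{js})=\sigma_sE_{sj}$. By \eqref{eq:bracket}, the first identity, and
\eqref{eq:vector},
\[
[\sigma_sE_{sj},z_{lt}]
=\delta_{st}E_{lj}+\delta_{jl}\sigma_sE_{st}
=\delta_{st}E_{lj}+\delta_{jl}(-1)^{|s||t|}\sum_kz_{kt}\partial_{ks}
=\Bigl[\sum_kE_{kj}\partial_{ks},\,z_{lt}\Bigr].
\]
Finally, \eqref{eq:vector} gives
$\partial_{ks}E_{kj}=E_{kj}\partial_{ks}+\partial_{js}$ and
\[
[\partial_{js},C]
=\frac12\sum_k(\partial_{ks}E_{kj}+E_{kj}\partial_{ks})-\frac q2\partial_{js}
=\sum_kE_{kj}\partial_{ks}.\qedhere
\]
\end{proof}

Let $(\cdot,\cdot)_F$ be the product of the Fock form and the inner product of
$V_\xi$. Then $E_{kl}^\dagger=E_{lk}$ on $M$, and $\gl(q)$ preserves the
finite-dimensional subspaces of fixed degree. So $M$ is the orthogonal direct sum
of its $\gl(q)$-isotypic components $M_\eta$. For fixed $s$, the $z_{js}$ span a
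copy of $\CC^q$. Pieri's rule therefore gives
\begin{equation}\label{eq:box}
z_{js}M_\zeta\subseteq\bigoplus_rM_{\zeta+e_r}.
\end{equation}
By induction on the degree, $\eta-\xi\in\ZZ_+^q$ whenever $M_\eta\neq0$. For such
$\eta$ the real number $c(\eta)$ of \eqref{eq:c} is defined, and $c(\xi)=1$.

\begin{proposition}\label{prop:norm}
Let $\langle\cdot,\cdot\rangle$ be the Hermitian form on $M$ for which the
$M_\eta$ are orthogonal and which equals $c(\eta)(\cdot,\cdot)_F$ on $M_\eta$.
Then $\langle\cdot,\cdot\rangle$ is contravariant.
\end{proposition}

\begin{proof}
The $E_{kl}$ preserve each $M_\eta$. So do the $E_{st}$, which commute with
$\gl(q)$. We have $E_{kl}^\dagger=\omega(E_{kl})$, and Lemma~\ref{lem:action}
gives $E_{st}^\dagger=\sigma_s\sigma_tE_{ts}=\omega(E_{st})$. This proves
contravariance for these elements.

Now take nonzero $v\in M_\zeta$ and $w\in M_\eta$. Since
$\omega(z_{js})=[\partial_{js},C]$ and $C^\dagger=C$,
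\[
\langle z_{js}v,w\rangle=c(\eta)\,(z_{js}v,w)_F,\qquad
\langle v,\omega(z_{js})w\rangle
=c(\zeta)\bigl(\gamma(\eta)-\gamma(\zeta)\bigr)(z_{js}v,w)_F .
\]
By \eqref{eq:box}, both expressions vanish unless $\eta=\zeta+e_r$ for some $r$.
In that case $\gamma(\eta)-\gamma(\zeta)=\eta_r-r$ and
$c(\eta)=(\eta_r-r)c(\zeta)$, so they agree. This proves contravariance for
$E_{js}$, and complex conjugation gives it for $E_{sj}$.
\end{proof}

\begin{corollary}\label{cor:oneblock}
For dominant $\xi\in\RR^q$, one has $(0;0;\xi)\in\UU$ if and only if $\xi$ is
admissible.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:norm} and \eqref{eq:shapovalov}, the weight lies in
$\UU$ if and only if $c(\eta)\geq0$ whenever $M_\eta\neq0$. We call the inner
product over $i$ in \eqref{eq:c} the $r$th row. If it is nonempty, its smallest
factor is $\xi_r-r+1$, and this number decreases strictly with $r$.

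If $\xi_q>q-1$, all factors are positive. Suppose instead that $\xi_r=\xi_q=r-1$.
Then all factors in rows $1,\dots,r-1$ are positive. If $\eta_r>\xi_r$, row $r$
contains the factor $0$. If $\eta_r=\xi_r$, rows $r,\dots,q$ are empty, because
$\eta$ is dominant. In every case $c(\eta)\geq0$.

Conversely, assume $(0;0;\xi)\in\UU$. Let $h$ be the least index with
$\xi_h=\xi_q$. For $h\leq d\leq q$, the weight $\eta=\xi+e_h+\dots+e_d$ is
dominant. The odd variables $z_{j\dot n}$ generate a copy of $\bigwedge\CC^q$, so
$M_\eta\neq0$ by \eqref{eq:pieri}. Consequently
\[
c(\eta)=\prod_{r=h}^{d}(\xi_q-r+1)\geq0\qquad\text{for all }h\leq d\leq q .
\]
If all these factors are positive, then $\xi_q>q-1$. Otherwise the first
nonpositive factor must vanish, and its index $r$ satisfies $\xi_r=\xi_q=r-1$.
\end{proof}

We now allow any $p,q\geq0$. To a real weight $\Lambda$ we attach the tuples
\[
\xi^-(\Lambda)=(-\lambda^p-\mu^1,\dots,-\lambda^1-\mu^1)\in\RR^p,\qquad
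\xi^+(\Lambda)=(\lambda^{p+1}+\mu^n,\dots,\lambda^m+\mu^n)\in\RR^q .
\]
They depend only on $\Lambda\vert_\hh$, and $\xi^-(\Lambda)=\xi^+(\Lambda^*)$.

\begin{theorem}\label{thm:criterion}
A real weight $\Lambda$ lies in $\UU(p\vert n\vert q)$ if and only if
$\mu=(\mu^1,\dots,\mu^n)$ is dominant and both $\xi^-(\Lambda)$ and
$\xi^+(\Lambda)$ are admissible.
\end{theorem}

\begin{proof}
Let $\Lambda\in\UU$. Its blocks are dominant by Lemma~\ref{lem:basic}(a). If
$q\geq1$, the matrix units with indices in $\{\dot n\}\cup Q$ span a copy of
$\gl(0\vert1\vert q)$. The highest weight vector of $L(\Lambda)$ is singular for
this subalgebra, so $(\mu^n;\lambda^{p+1},\dots,\lambda^m)\in\UU(0\vert1\vert q)$.
Adding $\mu^n\chi$ turns this weight into $(0;\xi^+(\Lambda))$. Thus
$\xi^+(\Lambda)$ is admissible by Corollary~\ref{cor:oneblock}. By
Lemma~\ref{lem:basic}(c), so is $\xi^+(\Lambda^*)=\xi^-(\Lambda)$.

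For the converse, a comparison of coordinates gives
\[
\Lambda+\mu^n\chi=\bigl(0;0;\xi^-(\Lambda)\bigr)^*+\bigl(0;0;\xi^+(\Lambda)\bigr)
+\sum_{k=1}^{n-1}(\mu^k-\mu^{k+1})\,\phi_k ,
\]
where the first summand is $(\lambda^1+\mu^1,\dots,\lambda^p+\mu^1;0;0)$. The
first two summands lie in $\UU$ by Corollary~\ref{cor:oneblock} and
Lemma~\ref{lem:basic}(c); an empty tuple contributes the weight $0$. The $\phi_k$
lie in $\UU$ by Lemma~\ref{lem:basic}(d), and their coefficients are in $\ZZ_+$.
Lemma~\ref{lem:basic}(b) gives $\Lambda+\mu^n\chi\in\UU$, and hence
$\Lambda\in\UU$.
\end{proof}

\section{Finite-dimensional classification}\label{sec:fd}

\subsection{Statement of the classification}
In this section highest weights refer to the standard positive system, and
$\rho=\rho_\st$. Up to parity, every finite-dimensional simple $\g$-supermodule
is some $L(\Lambda)$. Moreover, $L(\Lambda)$ is finite-dimensional whenever
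$\lambda=(\lambda^1,\dots,\lambda^m)$ and $\mu$ are dominant \cite{Kac}.

\begin{theorem}\label{thm:fd}
The finite-dimensional simple $\omega_\pm$-unitarizable $\g$-supermodules are the
$L(\Lambda)$ and $\Pi L(\Lambda)$ for which $\Lambda$ is real, $\lambda$ and
$\mu$ are dominant, and the following condition holds.
\begin{enumerate}
\item[(a)] For $\omega_+$: either $(\Lambda+\rho,\epsilon_m-\delta_n)>0$, or
$(\Lambda+\rho,\epsilon_m-\delta_k)=(\Lambda,\delta_k-\delta_n)=0$ for some
$1\leq k\leq n$.
\item[(b)] For $\omega_-$: either $(\Lambda+\rho,\epsilon_1-\delta_1)<0$, or
$(\Lambda+\rho,\epsilon_i-\delta_1)=(\Lambda,\epsilon_1-\epsilon_i)=0$ for some
$1\leq i\leq m$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the classification}
(a) Reversing the parity of every index changes neither the grading of
$\gl(m\vert n)$ nor the bracket \eqref{eq:bracket}. With the standard order and
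$\omega_+$, this algebra is therefore $\gl(0\vert m\vert n)$. The middle block of
$\Lambda$ is now $\lambda$ and the last block is $\mu$. By
Theorem~\ref{thm:criterion}, unitarity means that $\lambda$ is dominant and
$\xi=(\mu^1+\lambda^m,\dots,\mu^n+\lambda^m)$ is admissible. By \eqref{eq:rhost},
$(\Lambda+\rho,\epsilon_m-\delta_k)=\xi_k-k+1$. So \eqref{eq:admissible} is
condition (a).

(b) With the standard order and $\omega_-$, the algebra is
$\gl(m\vert n\vert0)$. Unitarity means that $\mu$ is dominant and
$\xi=\xi^-(\Lambda)$ is admissible. By \eqref{eq:rhost},
$(\Lambda+\rho,\epsilon_{m+1-r}-\delta_1)=r-1-\xi_r$. So \eqref{eq:admissible} is
condition (b).\qed

\section{Infinite-dimensional classification}\label{sec:ifd}

\subsection{Statement of the classification}
Let $pq\neq0$, so that $\omega=\omega_{(-,+)}$. We return to the nonstandard
positive system and put $\rho=\rho_\nst$.

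\begin{theorem}\label{thm:ifd}
The unitarizable highest weight $\g$-supermodules are the $L(\Lambda)$ and
$\Pi L(\Lambda)$ for which $\Lambda$ is real, its three blocks are dominant, and
both of the following conditions hold.
\begin{enumerate}
\item[(A)] Either $(\Lambda+\rho,\epsilon_1-\delta_1)<0$, or
$(\Lambda+\rho,\epsilon_i-\delta_1)=(\Lambda,\epsilon_1-\epsilon_i)=0$ for some
$i\in P$.
\item[(B)] Either $(\Lambda+\rho,-\epsilon_m+\delta_n)<0$, or
$(\Lambda+\rho,-\epsilon_j+\delta_n)=(\Lambda,\epsilon_j-\epsilon_m)=0$ for some
$j\in Q$.
\end{enumerate}
Apart from the trivial ones, they are infinite-dimensional.
\end{theorem}

\begin{remark}
The four ways of satisfying (A) and (B) are the cases (1)--(4) of
\cite[Section 5.1]{Sch}. There $\Lambda$ is assumed to be the highest weight of a
unitarizable $\g_{\bar0}$-module. Such a weight is real with dominant blocks, by
the proof of Lemma~\ref{lem:basic}(a). Conversely, the highest weight vector of a
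unitarizable $L(\Lambda)$ generates a unitarizable $\g_{\bar0}$-module. So the
two lists coincide, and unitarity for $\g_{\bar0}$ need not be checked
separately.
\end{remark}

\begin{remark}
Twisting by the negative supertranspose gives the unitarizable supermodules of
lowest weight $-\Lambda$ for the anti-involution $X\mapsto(-1)^{|X|}\omega(X)$.
The reduction of general simple unitarizable supermodules to highest and lowest
weight ones for these real forms is an earlier result \cite{FN,NS}. It is quoted
in \cite{Sch} and is not used in any proof here.
\end{remark}

\subsection{Proof of the classification}
Write $\xi^\pm=\xi^\pm(\Lambda)$. By \eqref{eq:rhoP} and \eqref{eq:rhoQ},
\[
(\Lambda+\rho,\epsilon_{p+1-r}-\delta_1)=r-1-\xi^-_r,\qquad
(\Lambda+\rho,-\epsilon_{p+r}+\delta_n)=r-1-\xi^+_r .
\]
Thus (A) is condition \eqref{eq:admissible} for $\xi^-$, and (B) is the same
condition for $\xi^+$. The first assertion is now Theorem~\ref{thm:criterion}.

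If $L(\Lambda)$ is also finite-dimensional, then
$0\geq\lambda^{p+1}-\lambda^p=\xi^-_1+\xi^+_1+(\mu^1-\mu^n)$. Admissible tuples
have nonnegative entries. So $\xi^\pm=0$ and $\mu$ is constant, which means
$\Lambda\in\RR\chi$.\qed

\subsection{Explicit parametrization}
Let $\ell(\alpha)$ be the number of nonzero parts of a partition $\alpha$.
Normalize $\mu^n=0$ by adding a multiple of $\chi$. Then
Theorem~\ref{thm:criterion} lists each unitarizable highest weight of $\g$
exactly once as
\[
\Lambda=(-a-\kappa_1-\alpha_p,\dots,-a-\kappa_1-\alpha_1;\
\kappa_1,\dots,\kappa_n;\ b+\beta_1,\dots,b+\beta_q).
\]
Here $\alpha,\kappa,\beta$ are partitions with $\alpha_p=\kappa_n=\beta_q=0$, and
\[
a\in\{\ell(\alpha),\dots,p-1\}\cup(p-1,\infty),\qquad
b\in\{\ell(\beta),\dots,q-1\}\cup(q-1,\infty).
\]

\subsection{The standard positive system}
As in \cite[Section 5.4]{Sch}, we change the positive system by odd reflections.
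The rule is the following \cite[Lemma 1.40]{CW}. Reflection in an odd simple root
$\theta$ replaces the highest weight $\Lambda$ of a simple supermodule by
$\Lambda-\theta$ if $(\Lambda,\theta)\neq0$, and leaves it unchanged otherwise.
We need to follow only one coordinate through these reflections.

\begin{theorem}
Let $\Lambda$ be real with dominant blocks, and let $d$ be the number of $j\in Q$
with $\lambda^j+\mu^1=0$. The simple supermodule with standard highest weight
$\Lambda$ is unitarizable if and only if both of the following conditions hold.
\begin{enumerate}
\item[(A$'$)] Either $(\Lambda+\rho_\st,\epsilon_1-\delta_1)<d$, or
$(\Lambda+\rho_\st,\epsilon_i-\delta_1)=d$ and
$(\Lambda,\epsilon_1-\epsilon_i)=0$ for some $i\in P$.
\item[(B$'$)] Either $(\Lambda+\rho_\st,\epsilon_m-\delta_n)>0$ (in which case
$d=0$), or
$(\Lambda+\rho_\st,\epsilon_m-\delta_k)=(\Lambda,\delta_k-\delta_n)=0$ for some
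$1\leq k\leq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The nonstandard highest weight $\Lambda'$ is obtained by moving
$\dot1,\dots,\dot n$, in this order, to the left of $Q$. The coordinates in $P$
do not change. The remaining coordinates of $\Lambda$ and $\Lambda'$ are two
highest weights of one simple $\gl(q\vert n)$-supermodule $L'$. By
Theorem~\ref{thm:criterion}, $L'$ is $\omega_+$-unitarizable exactly when $\mu'$
is dominant and $\xi^+(\Lambda')$ is admissible. By Theorem~\ref{thm:fd}(a) and
\eqref{eq:rhost}, this is equivalent to (B$'$). It remains to show, assuming
(B$'$), that (A$'$) is condition (A) for $\Lambda'$.

By (B$'$) and dominance, $0\leq\lambda^m+\mu^1\leq\dots\leq\lambda^{p+1}+\mu^1$.
Consider the successive reflections in
$\epsilon_m-\delta_1,\dots,\epsilon_{p+1}-\delta_1$. The first $d$ leave the
weight unchanged, and each of the others raises $\mu^1$ by one. Later reflections
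do not involve $\delta_1$. Hence $(\mu')^1=\mu^1+q-d$. By \eqref{eq:rhoP} and
\eqref{eq:rhost},
\[
(\Lambda'+\rho_\nst,\epsilon_i-\delta_1)
=(\Lambda+\rho_\st,\epsilon_i-\delta_1)-d\qquad(i\in P).\qedhere
\]
\end{proof}

\subsection{The projective case
\texorpdfstring{$\mathfrak{psl}(n\vert n)$}{psl(n|n)}}
For $m=n$, the identity matrix lies in $\g$ and acts on $L(\Lambda)$ by
$\sum_i\lambda^i+\sum_a\mu^a$. The supermodules listed above descend to
$\mathfrak{psl}(n\vert n)$ exactly when this sum vanishes.

\end{document}
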